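\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sO}{\mathscr O}

\begin{document}
\title[Nagai's characterization of Hilbert squares]
{A short proof of Nagai's characterization of Hilbert squares of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nagai's criterion for an irreducible symplectic
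fourfold with a divisorial contraction to be the Hilbert square of a K3
surface. The exceptional fibres are not assumed to be equidimensional.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Kummer surface can be recognized among K3 surfaces by sixteen disjoint
smooth rational curves whose sum is divisible by two: the double cover
branched along them blows down to a torus. Nagai \cite{N} found a
counterpart of this fact for fourfolds of the following kind.

\begin{definition}
An \emph{irreducible symplectic manifold} is a simply connected compact
K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by an
everywhere non-degenerate form $\sigma$.
\end{definition}

\begin{example}[\cite{Be1}]\label{hilb}
For a K3 surface $S$, the Hilbert square $\Hilb^2(S)$ is an irreducible
symplectic fourfold. It is the quotient of the blow-up of $S\times S$
along the diagonal by the exchange of the factors. The blow-down induces
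the Hilbert--Chow morphism $\Hilb^2(S)\to\Sym^2(S)$.
\end{example}

Our aim is a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.4]{N}}]\label{main}
Let $f:X\to Y$ be a birational morphism from a projective irreducible
symplectic fourfold, contracting an irreducible divisor $E$ onto a surface
$S\subset Y$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item a general fibre of $E\to S$ is a $\mathbb P^1$,
\item $E=2D$ for some $D\in\Pic(X)$,
\item $E^4=192$.
\end{enumerate}
Then $S$ is a K3 surface and $X\cong\Hilb^2(S)$.
\end{theorem}

As in \cite{N}, it is understood that $Y$ is normal and projective and that
no divisor other than $E$ is contracted.

Nagai's construction, which we keep, is to take the double cover of $X$
branched along $E$ and to blow it down to a fourfold $M$ with an involution
$g$. He shows that $M$ is a product of K3 surfaces by the holomorphic
Lefschetz formula, a computation of $\pi_1(M)$ and the decomposition
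theorem. He then determines $g$ by two case analyses, using the
subadditivity of Kodaira dimension and the discreteness of automorphism
groups of K3 surfaces. Sawon \cite[\S4]{Saw} gives an account of this proof,
with further observations when $X$ is a deformation of a Hilbert square.

Of these steps we need only the decomposition theorem. Riemann--Roch on $X$
gives $\chi(\sO_M)=4$, and this number alone forces $M$ to be a product of
two K3 surfaces. The involution is then read off from its action on the two
holomorphic $2$-forms. This argument occupies \S\ref{sec:2}. It starts from
the same set-up as \cite[\S\S2--3]{N} and replaces both of those sections.

\begin{remark}\label{gap}
That set-up includes the assertion that $E\to S$ is a $\mathbb P^1$-bundle.
The arXiv version of \cite{N} deduces this from Wierzba's Theorem
\ref{wierzba} below, which however leaves out the two-dimensional fibres.
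Such fibres do occur under (i) and (ii). The Hilbert--Chow contraction of a
generalized Kummer fourfold satisfies both conditions, and it has a
two-dimensional fibre over each of the $81$ cycles $3[x]$ with $3x=0$.
So an argument using (iii) is required. We supply it in \S\ref{sec:3} for
extremal contractions and reduce to that case in \S\ref{sec:4}. A reader
who takes the $\mathbb P^1$-bundle as a hypothesis needs only \S\ref{sec:2}.
\end{remark}

Several of the ideas come from elsewhere. That automorphisms permute the
factors of the decomposition is due to Beauville \cite{Be2}; we reprove the
case we need. Riemann--Roch is combined with the Hitchin--Sawon formula in
\cite[\S4]{DHMV}, as it is in our \S\ref{sec:3}. The use of Hamiltonian
flows on symplectic singularities follows Kaledin \cite{K}. Contracting a
divisor after flops was proposed in \cite{N} and carried out in general by
Druel \cite{D}. We use no Torelli theorem and no classification of
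deformation types, such as those of \cite{DHMV,FWZ}.

\medskip
\noindent\textbf{Notation.}
We keep the notation and the hypotheses of Theorem \ref{main} throughout,
and put $h=f_{|E}:E\to S$. Let $S^\circ\subset S$ be the open set over which
the fibres of $h$ are curves, and let $E^\circ=h^{-1}(S^\circ)$. Since $E$
is an irreducible threefold, $S\setminus S^\circ$ is finite.

\begin{theorem}[{\cite[Theorems 1.4(ii), 1.5]{W}}]\label{wierzba}
Assume that $E$ is the whole exceptional locus of $f$ and that {\rm (i)}
holds. Then $S^\circ$ is smooth and $E^\circ\to S^\circ$ is a
$\mathbb P^1$-bundle. The normalization $\overline S$ of $S$ is a
symplectic surface, that is, it has at most Du Val singularities and its
minimal resolution $T$ is a K3 or an abelian surface.
\end{theorem}

By adjunction, a fibre $C$ of this bundle has $E\cdot C=-2$, so that
$D\cdot C=-1$.

\section{Geometry of the double cover}\label{sec:2}

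The goal of this section is the equidimensional case of the theorem.

\begin{proposition}\label{P1}
Assume that $E$ is the exceptional locus of $f$ and that $S^\circ=S$. Then
$S$ is a K3 surface and $f$ is the Hilbert--Chow morphism
$\Hilb^2(S)\to\Sym^2(S)$.
\end{proposition}

We use the decomposition theorem in dimension four.

\begin{theorem}[{\cite{Be1}}]\label{BB}
A compact K\"ahler fourfold with trivial canonical bundle has a finite
\'etale cover which is one of the following: a product with a torus factor
of positive dimension, a Calabi--Yau fourfold, an irreducible symplectic
fourfold, or a product of two K3 surfaces. The values of $\chi(\sO)$ in
these cases are $0$, $2$, $3$ and $4$.
\end{theorem}

Condition (iii) enters through the next lemma, which does not depend on
the extra assumptions of Proposition \ref{P1}.

\begin{lemma}\label{RR}
$\chi(\sO_E)=-8-\frac16\,c_2(X)\cdot D^2=6-4\chi(\sO_X(-D))$.
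\end{lemma}

\begin{proof}
We have $c_1(X)=0$, $\chi(\sO_X)=3$ and $D^4=12$, so Riemann--Roch reads
\[
\chi(\sO_X(-kD))=3+\frac{k^4}{2}+\frac{k^2}{24}\,c_2(X)\cdot D^2 .
\]
Put $k=1,2$ and use $\chi(\sO_E)=3-\chi(\sO_X(-2D))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By Theorem \ref{wierzba}, $E$ is a $\mathbb P^1$-bundle over $S$, which is
a K3 or an abelian surface. Thus $\chi(\sO_E)=\chi(\sO_S)$ is $2$ or $0$.
By Lemma \ref{RR} it is congruent to $2$ modulo $4$. Hence $S$ is a K3
surface and $\chi(\sO_X(-D))=1$.

\smallskip
\emph{Nagai's cover.}
Let $p:\widetilde X\to X$ be the double cover branched along $E$ with
$p_*\sO_{\widetilde X}=\sO_X\oplus\sO_X(-D)$. It is smooth, and its
ramification divisor $\widetilde E\cong E$ has class $p^*D$, hence degree
$-1$ on the fibres of $\widetilde E\to S$. By the Fujiki--Nakano criterion
\cite{FN}, $\widetilde X$ is the blow-up of a complex manifold $M$ along a
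copy of $S$, with exceptional divisor $\widetilde E$. We obtain a diagram
\[
\xymatrix{
\widetilde X \ar[r] \ar[d]_p & M \ar[d]\\
X \ar[r]^f & Y
}
\]
in which $M\to Y$ is finite of degree two. In particular $M$ is projective.
The covering involution descends to an involution $g$ of $M$ with fixed
locus $S$, and $Y=M/g$ because $Y$ is normal. The form $p^*\sigma$ is
symplectic on $\widetilde X\setminus\widetilde E=M\setminus S$. As $S$ has
codimension two, it extends to a $g$-invariant symplectic form $\omega$ on
$M$. So $K_M$ is trivial.

\smallskip
\emph{The product structure.}
We have
\[
\chi(\sO_M)=\chi(\sO_{\widetilde X})=\chi(\sO_X)+\chi(\sO_X(-D))=4 .
\]
If the cover of $M$ given by Theorem \ref{BB} has degree $d$, then its
holomorphic Euler characteristic is $4d$. Therefore $d=1$ and
$M=T_1\times T_2$ for K3 surfaces $T_1,T_2$.

\smallskip
\emph{The involution.}
Write $\omega=\omega_1+\omega_2$, with $\omega_i\ne0$ pulled back from
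$T_i$. The holomorphic $2$-forms of square zero on $M$ make up the two lines
$\mathbb C\omega_1$ and $\mathbb C\omega_2$, so $g^*$ permutes these lines.
If it preserved each, then $g^*\omega=\omega$ would force it to fix both
$\omega_1$ and $\omega_2$. This is impossible, since
$H^0(M,\Omega_M^2)^g$ is conjugate to
\[
H^2(M,\sO_M)^g=H^2(\widetilde X,\sO_{\widetilde X})^g=H^2(X,\sO_X)
\cong\mathbb C .
\]
So $g^*$ exchanges the lines. The kernel of $\omega_i$ is the tangent bundle
along the fibres of $\pr_i:M\to T_i$, so $g$ exchanges the two fibrations.
As $g^2=1$, this means that $g(x,y)=(\varphi^{-1}(y),\varphi(x))$ for an
isomorphism $\varphi:T_1\to T_2$. The fixed locus $S$ is the graph of
$\varphi$. We may thus identify $M$ with $S\times S$, the centre of the
blow-up with the diagonal, and $g$ with the exchange of the factors.
Example \ref{hilb} finishes the proof.
\end{proof}

\section{Geometry of $S$}\label{sec:3}

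We turn to the point raised in Remark \ref{gap}. In this section $f$ is
assumed to be \emph{extremal}, that is, all contracted curves are
numerically proportional. Then $-E$ is $f$-ample and $E$ is the exceptional
locus.

\begin{proposition}\label{P2}
If $f$ is extremal, then $S^\circ=S$.
\end{proposition}

We first show that $S$ is smooth, by bounding $\chi(\sO_E)$ from both
sides. The lower bound comes from the following standard identities, in
which $b_i=b_i(X)$.

\begin{theorem}[\cite{F,HS,Sal}]\label{HS}
For every irreducible symplectic fourfold $X$ there are a non-degenerate
quadratic form $q$ on $H^2(X,\mathbb R)$, positive on K\"ahler classes, and
a number $\lambda>0$ such that, for all $\alpha\in H^2(X,\mathbb R)$,
\[
\alpha^4=q(\alpha)^2,\qquad c_2(X)\cdot\alpha^2=\lambda\,q(\alpha),\qquad
\lambda^2=300+\frac{4(23-b_2)+b_3}{3}.
\]
\end{theorem}

The first two are Fujiki's relations, $q$ being a multiple of the
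Beauville--Bogomolov form. The third is the Hitchin--Sawon formula
$\lambda^2=384\int_X\sqrt{\td X}=336-\frac19c_4(X)$, combined with Salamon's
relation $c_4(X)=48+12b_2-3b_3$; see also \cite[\S4]{DHMV}.

Since $K_X=0$, the relative Kawamata--Viehweg theorem gives
\begin{equation}\label{van}
R^if_*\sO_X=R^if_*\sO_X(-E)=0\qquad(i>0).
\end{equation}
In particular $Y$ has rational singularities. For a resolution of such a
variety, $f^*$ identifies $H^2(Y,\mathbb R)$ with the space
$V\subset H^2(X,\mathbb R)$ of classes vanishing on the contracted curves
(\cite[(12.1.3)]{KM}; see also \cite[Lemma 2.1]{BL}). In our case $V$ is a
hyperplane.

\begin{lemma}\label{betti}
We have $q(E)<0$ and $b_2\le23$. If $b_2=23$, then $\overline S$ is smooth.
\end{lemma}

\begin{proof}
We polarize the first identity of Theorem \ref{HS}. For $\alpha\in V$ it
gives $q(E,\alpha)q(\alpha)=E\cdot\alpha^3=0$, because $\dim S=2$. The form
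$q$ is not identically zero on $V$, being positive on an ample class of $Y$.
Hence $V=E^\perp$. Since $q(E)^2=192\neq0$, the form $q_{|V}$ is
non-degenerate. From $E\cdot C=-2$ we get $f_*(E^2)=-2[S]$, so that
\[
q(E)\,q(\alpha,\beta)=3\,E^2\cdot\alpha\cdot\beta=-6\int_S\alpha\beta
\qquad(\alpha,\beta\in V).
\]
Taking $\alpha=\beta$ ample on $Y$ shows that $q(E)<0$. The formula also
shows that the pull-back $V\to H^2(T,\mathbb R)$ is injective. Thus
$b_2-1\le b_2(T)\le22$. If $b_2=23$, this map is bijective. Its image is
orthogonal to every curve contracted by $T\to\overline S$, so there is no
such curve.
\end{proof}

\begin{lemma}\label{smooth}
$S$ is smooth.
\end{lemma}

\begin{proof}
By Lemma \ref{betti} and Theorem \ref{HS}, $q(D)=-\sqrt{12}$ and
$\lambda\ge\sqrt{300}$, so $c_2(X)\cdot D^2\le-60$. Lemma \ref{RR} gives
$\chi(\sO_E)\ge2$, with equality only if $b_2=23$.

On the other hand, $f_*\sO_X(-E)$ is the ideal sheaf of $S$, so
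\eqref{van} yields $\chi(\sO_E)=\chi(\sO_S)$. The normalization is an
isomorphism over $S^\circ$, so $\sO_{\overline S}/\sO_S$ has finite length,
say $\delta$. Since Du Val singularities are rational,
\[
\chi(\sO_E)=\chi(\sO_{\overline S})-\delta=\chi(\sO_T)-\delta\le2-\delta .
\]
Hence $\delta=0$ and $b_2=23$. So $S=\overline S$, which is smooth by Lemma
\ref{betti}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Holomorphic forms on a $\mathbb P^1$-bundle come from the base, so
$\sigma_{|E^\circ}=h^*\sigma_S$ for a $2$-form $\sigma_S$ on $S^\circ$.
This form has no zeros, because a hyperplane in a symplectic $4$-space is
never isotropic. By Lemma \ref{smooth} it extends to a symplectic form on
$S$.

Suppose that a fibre $h^{-1}(y)$ contains an irreducible surface $F$. Choose
regular functions $u,v$ on an affine neighbourhood $U\subset Y$ of $y$ which
restrict to local coordinates on $S$ at $y$. Define vector fields $\xi$ on
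$f^{-1}(U)$ and $\eta$ on $S\cap U$ by
\[
\sigma(\xi,\cdot)=d(f^*u),\qquad \sigma_S(\eta,\cdot)=d(u_{|S}).
\]
By the choice of $u$ and $v$, the function $\eta(v_{|S})$ does not vanish
at $y$.

At a point of $E^\circ$ over $U$, the tangent space of $E$ is the
$\sigma$-orthogonal of the tangent line to the fibre. As $f^*u$ is constant
on the fibre, $\xi$ is tangent to $E$ there, and
$\sigma_{|E^\circ}=h^*\sigma_S$ gives $dh(\xi)=\eta$. By continuity,
$\xi(f^*v)=h^*(\eta(v_{|S}))$ on all of $E\cap f^{-1}(U)$. In particular
$\xi(f^*v)\ne0$ on $F$.

For small $t$, the flow of $\xi$ carries $F$ to a compact connected analytic
surface $F_t\subset f^{-1}(U)$. As $U$ is affine, $f(F_t)$ is a point, and
it lies in the finite set $S\setminus S^\circ$. By continuity in $t$ this
point is $y$. Therefore $\xi(f^*v)=0$ on $F$, a contradiction.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{sec:4}

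Propositions \ref{P1} and \ref{P2} prove the theorem for extremal
contractions, so only the following remains.

\begin{proposition}\label{P3}
Under the hypotheses of Theorem \ref{main}, $f$ is extremal.
\end{proposition}

\begin{proof}
For small rational $\varepsilon>0$, run the minimal model program of the
klt pair $(X,\varepsilon E)$ over $Y$, with scaling of an ample divisor.
It terminates because $f$ is birational \cite[Corollary 1.4.2]{BCHM}.
A non-zero effective exceptional divisor is never relatively nef, by the
negativity lemma, so at some step the transform $E'$ of $E$ is contracted.
We get
\[
X\dashrightarrow X'\xrightarrow{\ f'\ }Y'\xrightarrow{\ \psi\ }Y,
\]
where the first map is a sequence of flops over $Y$, $f'$ is extremal with
exceptional locus $E'$, and $\psi$ contracts no divisor.

Every flop of a smooth symplectic fourfold is a Mukai flop, which replaces
finitely many planes by their duals \cite[Theorem 1.1]{WW}. So $X'$ is a
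projective irreducible symplectic fourfold, and $E'$ is $2$-divisible.
Birational projective irreducible symplectic manifolds have the same
Beauville--Bogomolov form, via strict transform, and the same Fujiki
constant \cite[Lemma 2.6, Theorem 4.6]{H}. Hence $E'^4=192$. Finally, $X$
and $X'$ agree outside the fibres over finitely many points of $Y$, and
$S'=f'(E')$ is a surface, generically finite over $S$. So the general fibres
of $E'\to S'$ are those of $E\to S$. Thus $f'$ satisfies (i)--(iii). By
Propositions \ref{P2} and \ref{P1}, $S'$ is a K3 surface and $f'$ is the
Hilbert--Chow morphism onto $Y'=\Sym^2(S')$.

We claim that the composite $\rho:S'\times S'\to Y'\to Y$ is finite. Since
$H^1(S',\sO_{S'})=0$, an ample divisor on $Y$ pulls back to
$\pr_1^*A_1+\pr_2^*A_2$, with $A_1,A_2$ nef. Suppose that $\rho$ contracts
a curve. One of its projections, say the first, is a curve $\Gamma$, and
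then $A_1\cdot\Gamma=0$. So $\rho$ contracts every curve
$\Gamma\times\{s\}$, and hence the divisor $\Gamma\times S'$. This is
impossible, as $\psi$ contracts no divisor.

Thus $\psi$ is finite and birational, hence an isomorphism, and no fibre of
$X'\to Y$ contains a surface. The last flop would have left a plane in such
a fibre. So there was no flop, and $f=f'$.
\end{proof}

\begin{thebibliography}{DHMV}

\bibitem[BL]{BL} B. Bakker and C. Lehn, \emph{A global Torelli theorem for
singular symplectic varieties}, J. Eur. Math. Soc. \textbf{23} (2021),
949--994.

\bibitem[Be1]{Be1} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18}
(1983), 755--782.

\bibitem[Be2]{Be2} A. Beauville, \emph{Some remarks on K\"ahler manifolds
with $c_1=0$}, in: Classification of algebraic and analytic manifolds,
Progr. Math. \textbf{39}, Birkh\"auser, 1983, 1--26.

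\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[DHMV]{DHMV} O. Debarre, D. Huybrechts, E. Macr\`\i\ and C. Voisin,
\emph{Computing Riemann--Roch polynomials and classifying hyper-K\"ahler
fourfolds}, J. Amer. Math. Soc. \textbf{37} (2024), 151--185.

\bibitem[D]{D} S. Druel, \emph{Quelques remarques sur la d\'ecomposition de
Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern
est nulle}, Math. Z. \textbf{267} (2011), 413--423.

\bibitem[FWZ]{FWZ} J. Fu, S. Wang and Z. Zheng, \emph{Hyperk\"ahler
fourfolds with $b_2=23$ are of $K3^{[2]}$ type}, arXiv:2612.04197.

\bibitem[F]{F} A. Fujiki, \emph{On the de Rham cohomology group of a compact
K\"ahler symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987),
105--165.

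\bibitem[FN]{FN} A. Fujiki and S. Nakano, \emph{Supplement to ``On the
inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci.
\textbf{7} (1971/72), 637--644.

\bibitem[HS]{HS} N. Hitchin and J. Sawon, \emph{Curvature and characteristic
numbers of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{106} (2001),
599--615.

\bibitem[H]{H} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic
results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem[K]{K} D. Kaledin, \emph{Symplectic singularities from the Poisson
point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Classification of
three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[N]{N} Y. Nagai, \emph{A characterization of certain irreducible
symplectic 4-folds}, arXiv:math/0210283.

\bibitem[Sal]{Sal} S. Salamon, \emph{On the cohomology of K\"ahler and
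hyper-K\"ahler manifolds}, Topology \textbf{35} (1996), 137--155.

\bibitem[Saw]{Saw} J. Sawon, \emph{Foliations on hypersurfaces in
holomorphic symplectic manifolds}, arXiv:0812.3939.

\bibitem[W]{W} J. Wierzba, \emph{Contractions of symplectic varieties},
J. Algebraic Geom. \textbf{12} (2003), 507--534; numbering as in
arXiv:math/9910130.

\bibitem[WW]{WW} J. Wierzba and J. A. Wi\'sniewski, \emph{Small contractions
of symplectic 4-folds}, Duke Math. J. \textbf{120} (2003), 65--95.

\end{thebibliography}

\end{document}
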